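# Time Evolution of a Decaying Quantum State: Resonance Sums for Barriers of Infinite Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nöth extended the Moshinsky-function expansion of a decaying wave function to non-compact potentials and initial states of Gaussian decay, at the price of infinitely many artificial poles. Here both the artificial poles and the decay condition are removed. The propagator is obtained as a limit of explicitly weighted sums over the physical resonances $k_n$, with an error that is an arbitrarily small multiple of $|t|^{-3/2}$ at all times. For the potentials considered, such a representation exists if and only if $\sum_n|\operatorname{Im}k_n|/|k_n|^2$ diverges. This condition is verified for broad classes of infinite-range barriers. For Eckart's barrier, Nöth's conjecture on the resonances is proved and convergence at any algebraic rate is obtained.

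## I. Introduction

Since Gamow [1], the escape of a particle through a barrier has been described by complex energies. One such energy accounts for the exponential stage of the decay, but not for early times or for the algebraic tail. For a potential of finite range, all stages are captured inside the interaction region by a single sum over the resonances, in which Moshinsky functions [2] replace the exponentials [3]. Van Dijk, Nogami and Toyama developed a related expansion for the whole half-line [4]. See [5] for a rigorous treatment of Gamow series with compactly supported data.

Nöth [6] went beyond compact supports by dividing the spectral integrand by a sum of three Gaussians before expanding it in partial fractions. This requires an initial state that decays at least like a Gaussian. It also turns every zero of the divisor into a term of the series. These terms have no physical meaning and far outnumber the resonances: about 18000 terms are summed in the example of [6]. No bound on the truncation error is given there.

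In this article I show that the resonances alone suffice, for every square integrable initial state. The plain resonance series can diverge, as it does in the example of [6]. I therefore construct a summation method, which leaves the narrow resonances untouched and gives explicit weights to the broad ones. I bound its error and determine exactly when a representation of this kind exists. Then I turn to late times and to Eckart's barrier.

The tools have a history. Interpolation at the mirror images of prescribed poles goes back to Takenaka, Malmquist and Walsh [7]. Belov and Lyubarskii summed non-harmonic Fourier series with weights built from Blaschke products [8]. The sum in my criterion is the Breit–Wigner series. Backus conjectured that it diverges for non-compactly supported potentials on the full line, and proved this in several cases [9].

## II. Recap and Extension

### A. Main Argument

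Let $H=-\partial_r^2+V$ act on the half-line with a Dirichlet condition at $0$ and $\hbar=2m=1$. The potential is real and $\int_0^\infty(1+r)|V|\,dr<\infty$. Let $u(k,r)$ and $f(k,r)$ be the solutions of energy $k^2$ with $u(k,0)=0$, $u'(k,0)=1$ and $f(k,r)\sim e^{ikr}$ for $r\to\infty$. Put $f(k)=f(k,0)$. In the explicit formulas of [6] this function is called $f(-k,0)$.

I use the following standard facts [10]. The solution $u$ is entire and even in $k$. Uniformly in $r$,

$$
|ku|\le Ce^{|\operatorname{Im}k|r},\qquad |ku-\sin kr|+|u'-\cos kr|\le \frac{C}{|k|}e^{|\operatorname{Im}k|r}. \tag{1}
$$

The Jost function $f(k)$ is analytic for $\operatorname{Im}k>0$, continuous up to the real axis, and tends to $1$ at infinity in this half-plane. It obeys $\overline{f(k)}=f(-\bar k)$. I make two assumptions.

- **(A1)** $f$ has no zero with $\operatorname{Im}k\ge0$. As in [6], there is neither a bound state nor a zero-energy resonance.
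- **(A2)** $f$ extends meromorphically to $\mathbb C$, and $f(k)\to1$ for $|\operatorname{Re}k|\to\infty$, uniformly in every horizontal strip.

The resonances are the zeros $k_n$ of $f$, counted with multiplicity, and I write $y_n=-\operatorname{Im}k_n>0$. Each horizontal strip contains finitely many of them. The decisive condition will be

$$
\sum_n\frac{y_n}{|k_n|^2}=\infty. \tag{2}
$$

For $\operatorname{Re}\beta>0$ the eigenfunction expansion gives the kernel of $e^{-\beta H}$ as

$$
K_\beta(r,r')=\frac1\pi\int_{\mathbb R}\Theta(k)e^{-\beta k^2}dk,\qquad 
\Theta(k)=\frac{k^2u(k,r)u(k,r')}{f(k)f(-k)}. \tag{3}
$$

The normalized Gamow state $u_n$, a multiple of $u(k_n,\cdot)$, is defined by

$$
u_n(r)u_n(r')=-4i\operatorname*{Res}_{k_n}\Theta=\frac{-4ik_n^2\,u(k_n,r)u(k_n,r')}{\partial_kf(k_n)\,f(-k_n)}. \tag{4}
$$

Sums over resonances are displayed for simple zeros. At a multiple zero, each term stands for the residue from which it arises, and the proofs are unchanged.

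Below, $L_y$ is the line $\mathbb R-iy$, oriented from left to right, and $\|\cdot\|_y$ is the $L^2$ norm on it. For the Hardy space $H^2$ of a half-plane see [11].

**Moshinsky functions.** For an integer $j\ge0$ define

$$
M_j(k,\beta)=\tfrac12e^{-\beta k^2}\operatorname{erfc}\big(ik\sqrt\beta\big)-\sum_{l=0}^{j-1}\frac{\Gamma(l+\frac12)}{2\pi i\,\beta^{l+1/2}k^{2l+1}} . \tag{5}
$$

Thus $M_0$ is the Moshinsky function, and $M_j$ is what remains after $j$ terms of its asymptotic series are removed. Since these terms are odd, $M_j(k,\beta)+M_j(-k,\beta)=e^{-\beta k^2}$.

Put $e_j(z)=e^{-z}-\sum_{l<j}(-z)^l/l!$. For $\operatorname{Im}k<0$, $\operatorname{Re}\beta\ge0$ and $\beta\ne0$, Gaussian integration gives

$$
M_j(k,\beta)=\frac1{\sqrt{4\pi\beta}}\int_0^\infty e^{-iks}\,e_j\Big(\frac{s^2}{4\beta}\Big)ds. \tag{6}
$$

If $\operatorname{Re}\beta>0$, the formula for $M_0$ holds for all $k$. Integrating it by parts shows that $M_j=O(|k|^{-2j-1})$ at infinity in horizontal strips.

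From $e_j'=-e_{j-1}$ one gets $|e_j^{(m)}(z)|\le|z|^{j-m}$ for $m\le j$ and $\operatorname{Re}z\ge0$. The derivative $\partial_s^je_j(s^2/4\beta)$ is a linear combination of the terms $s^{2m-j}\beta^{-m}e_j^{(m)}(s^2/4\beta)$ with $j/2\le m\le j$. It is therefore bounded by a constant times $s^j|\beta|^{-j}$. Integrate (6) by parts $j$ times, which produces no boundary terms, and apply Plancherel's theorem. This shows that $k^jM_j$ belongs to $H^2$ below every line $L_y$ with $y>0$, and that

$$
\|k^jM_j(\cdot,\beta)\|_y\le c_j\,(y|\beta|)^{-j-1/2}\qquad(\operatorname{Re}\beta\ge0). \tag{7}
$$

By dominated convergence, $k^jM_j$ depends continuously on $\beta\neq0$ in this norm.

**Shifting the contour.** From now on $j\ge1$. Choose $\eta>0$ so small that $\Theta$ has no pole in $|\operatorname{Im}k|\le\eta$. Move the contour in (3) to $L_\eta$ and insert $e^{-\beta k^2}=M_j(k,\beta)+M_j(-k,\beta)$. Because $\Theta$ is even, the second term gives the integral of $\Theta M_j$ over $L_{-\eta}$. Moving that line back to $L_\eta$ crosses only $k=0$, so

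$$
K_\beta=T_j+\frac2\pi\int_{L_\eta}\Theta M_j\,dk,\qquad 
T_j=\frac1\pi\sum_{l=1}^{j-1}\frac{\Gamma(l+\frac12)\,\Theta_{2l}(r,r')}{\beta^{l+1/2}} . \tag{8}
$$

Here $\Theta_{2l}$ is the coefficient of $k^{2l}$ in the Taylor series of $\Theta$ at $0$. In particular $T_1=0$.

By (1), $\|k^{-j}\Theta\|_\eta\le Ce^{\eta(r+r')}$. Together with (7) this gives

$$
|K_\beta(r,r')-T_j|\le Ce^{\eta(r+r')}|\beta|^{-j-1/2}. \tag{9}
$$

It also shows that (8) extends continuously to $\beta=it\neq0$, locally uniformly in $r$ and $r'$. Since $e^{-\beta H}$ is strongly continuous, $K_{it}$ is the kernel of $e^{-itH}$.

Now fix $0<Y<Y'$ such that no resonance lies on $L_Y$ or $L_{Y'}$. Call a resonance *narrow* if $y_n<Y$ and *broad* otherwise. Lowering the contour to $L_Y$ gives

$$
K_\beta=T_j+\sum_{\text{narrow}}u_n(r)u_n(r')M_j(k_n,\beta)+\frac2\pi\int_{L_Y}\Theta M_j\,dk. \tag{10}
$$

The shift is made for $\operatorname{Re}\beta>0$, and the identity extends by continuity as before.

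**The weights.** The new step is to express the remaining integral through the broad resonances. Fix $R>0$. Take $\kappa$ so large that every resonance with $y_n<Y'$ has $|k_n|\le\kappa$. Let $k_n^*=\bar k_n-2iY$ be the mirror image of $k_n$ in $L_Y$, and put

$$
b(k)=\prod_{\text{broad},\ |k_n|\le\kappa}\frac{k-k_n}{k-k_n^*}.
$$

This product has modulus $1$ on $L_Y$ and modulus at most $1$ below it. Factor the integrand as $\Theta M_j=\chi\Psi/b$, where

$$
\chi(k)=\frac{e^{ikR}\,b(k)}{k^jf(k)},\qquad 
\Psi(k)=e^{-ikR}\,\frac{k^2u(k,r)u(k,r')}{f(-k)}\;k^jM_j(k,\beta). \tag{11}
$$

For $r+r'\le R$, the factor $e^{-ikR}$ compensates the growth of the two solutions $u$ in the lower half-plane. By (1), (A1) and (7), $\Psi$ lies in $H^2$ below $L_Y$, and

$$
\|\Psi\|_Y\le C(Y|\beta|)^{-j-1/2},
$$

where $C$ depends only on $V$ and $j$.

The zeros of $f$ between $L_Y$ and $L_{Y'}$ are cancelled by $b$. The only possible poles of $\chi$ in $\operatorname{Im}k\ge-Y'$ are thus $0$, the narrow resonances and the points $k_n^*$. All of them lie above $L_Y$. Let $E$ be the sum of the principal parts of $\chi$ at these finitely many points, and split

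$$
\int_{L_Y}\Theta M_j\,dk=\int_{L_Y}\frac{E\Psi}{b}\,dk+\int_{L_Y}\frac{(\chi-E)\Psi}{b}\,dk. \tag{12}
$$

The rational function $E/b$ vanishes at infinity, and its only poles below $L_Y$ are zeros of $b$. By Cauchy's formula for $H^2$, the first integral on the right is $-2\pi i$ times the sum of the residues of $E\Psi/b=(E/\chi)\Theta M_j$ at these zeros. It therefore supplies the terms missing from (10), each multiplied by $E/\chi$. Accordingly I define

$$
\lambda_n=1\quad\text{(narrow)},\qquad \lambda_n=\frac{E(k_n)}{\chi(k_n)}\quad\text{(broad)}. \tag{13}
$$

For the second integral, note that $\chi-E$ is analytic and $O(1/|k|)$ in $\operatorname{Im}k\ge-Y'$. It thus lies in $H^2$ above $L_{Y'}$, whereas $E$ lies in $H^2$ below $L_{Y'}$. These two spaces are orthogonal in $L^2(L_{Y'})$. The norm of $\chi-E$ on a horizontal line decreases as the line is raised, so

$$
\|\chi-E\|_Y\le\|\chi-E\|_{Y'}\le\|\chi\|_{Y'}=:\Delta(\kappa).
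$$

Hence the second integral is at most $\Delta(\kappa)\|\Psi\|_Y$ in modulus.

It remains to estimate $\Delta$. For $k\in L_{Y'}$ and a broad resonance,

$$
\Big|\frac{k-k_n}{k-k_n^*}\Big|^2=1-\frac{4(Y'-Y)(y_n-Y)}{|k-k_n^*|^2}.
$$

Since $|k_n^*|\le|k_n|$, we have $|k-k_n^*|\le2|k_n|$ whenever $|k_n|\ge|k|$. Therefore

$$
|b(k)|\le\exp\Big(-\frac{Y'-Y}{2}\sum_{\text{broad},\ |k|\le|k_n|\le\kappa}\frac{y_n-Y}{|k_n|^2}\Big),\qquad k\in L_{Y'}. \tag{14}
$$

All but finitely many resonances have $y_n>2Y$. Under (2), the bound (14) thus tends to zero for each $k$ as $\kappa\to\infty$. Moreover $|\chi|\le e^{RY'}/|k^jf(k)|$ on $L_{Y'}$, and this majorant is square integrable. Dominated convergence gives $\Delta(\kappa)\to0$, which completes the proof of the main result.

**Result 1.** *Assume (A1) and (A2). For $r+r'\le R$ and all $\beta\ne0$ with $\operatorname{Re}\beta\ge0$,*

$$
\Big|K_\beta(r,r')-T_j-\sum_{|k_n|\le\kappa}\lambda_n\,u_n(r)u_n(r')\,M_j(k_n,\beta)\Big|\le\frac{C\,\Delta(\kappa)}{(Y|\beta|)^{j+1/2}}, \tag{15}
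$$

*where $C$ depends only on $V$ and $j$. If (2) holds, then $\Delta(\kappa)\to0$ as $\kappa\to\infty$.*

To pass to wave functions, assume (2) and take $j=1$. For each integer $m\geq1$ choose $R=2m$, $Y\ge m$ and then $\kappa=\kappa_m$ with $\Delta\le m^{-2}$. Call the weights $\lambda_n^{(m)}$, and define

$$
\psi_m(r,t)=\sum_{|k_n|\le\kappa_m}\lambda_n^{(m)}\Big(\int_0^mu_n\psi_0\,dr'\Big)\,u_n(r)\,M_1\Big(k_n,\frac1m+it\Big). \tag{16}
$$

At $\beta=1/m+it$ the error in (15) is at most $Cm^{-2}$ on $[0,m]^2$. As an operator on $L^2(0,m)$ it has norm at most $C/m$. For $\psi(\cdot,t)=e^{-itH}\psi_0$ it follows that

$$
\|\psi(\cdot,t)-\psi_m(\cdot,t)\|_{L^2(0,m)}\le\|(1-e^{-H/m})\psi_0\|+\|\psi_0\|_{L^2(m,\infty)}+\frac Cm\|\psi_0\|.
$$

The right side does not depend on $t$ and tends to zero.

**Result 2.** *Assume (A1), (A2) and (2). For every $\psi_0\in L^2(0,\infty)$,*

$$
\sup_{t\in\mathbb R}\|\psi(\cdot,t)-\psi_m(\cdot,t)\|_{L^2(0,m)}\xrightarrow{m\to\infty}0 .
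$$

*The weights do not depend on $r$, $t$ or $\psi_0$, and each given resonance has weight exactly $1$ for all large $m$.*

Three comments may help.

- For $j=1$ the sum in (15) is the finite-range formula of [3] with weights inserted. The term subtracted in $M_1$ does not contribute in [3], because of the sum rule $\sum_n u_n(r)u_n(r')/k_n=0$.
- The weights are finite expressions. They involve the resonances with $|k_n|\le\kappa$ and finitely many values of $f$ and its derivatives at $0$, at those resonances and at their mirror images.
- If artificial poles are tolerated, exponential decay of $V$ can replace (A2) and (2). In that case $f$ is analytic, has no zeros and tends to $1$ in $\operatorname{Im}k\ge-Y'$ for some small $Y'>0$. Take $Y=Y'/2$ and give $b$ the zeros $-i(Y'+n)$, $n=1,\dots,N$. The sum in (14) diverges again, and the argument from (12) on is unchanged. The resulting Moshinsky sums converge for every $\psi_0\in L^2$.

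### B. Range of Validity

Condition (2) cannot be weakened, even if arbitrary coefficients are allowed.

**Result 3.** *Assume (A1) and (A2), and suppose that (2) fails. Then there is an $r>0$ for which $t\mapsto K_{it}(r,r)$ is not a limit of finite linear combinations of the functions $M_1(k_n,it)$ in the norm $\sup_{t\in\mathbb R\setminus\{0\}}|t|^{3/2}|\cdot|$.*

At a multiple zero, $k$-derivatives of order less than the multiplicity are admitted as well. Together with Result 1 for $j=1$, this shows that (2) is necessary and sufficient.

To prove Result 3, I construct functionals that annihilate all resonance terms. The $y_n$ are bounded away from zero, so $\sum_n(1+y_n)/|k_n|^2<\infty$. Hence the $k_n$ are the zeros of a Blaschke product $B$ for the half-plane $\operatorname{Im}k<1$. By Cauchy's estimates, all derivatives of $B$ are bounded on $\mathbb R$. For $\theta\in C_c^\infty(0,\infty)$ with $\int\theta=0$, put

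$$
h(k)=B(k)\int_0^\infty\theta(s)e^{-iks}ds .
$$

This function lies in $H^2$ of the lower half-plane and is a Schwartz function on $\mathbb R$. It vanishes at $0$ and at every $k_n$.

The function $(h(p)+h(-p))/p^2$ is even and Schwartz. It can therefore be written as $\hat\varphi(p^2)$, where $\hat\varphi(z)=\int\varphi(t)e^{-izt}dt$ and $\varphi$ is Schwartz. The values of $\hat\varphi$ on, say, $z<-1$ are at our disposal, so we may arrange $\varphi(0)=0$. Then $\ell[F]=\int\varphi(t)F(t)\,dt$ is continuous in the norm of Result 3.

For $\operatorname{Im}k<0$ and $\operatorname{Re}\beta>0$, the Cauchy integral form of (5) is

$$
k^2M_1(k,\beta)=\frac1{2\pi i}\int_{\mathbb R}\frac{p^2e^{-\beta p^2}}{k-p}\,dp .
$$

Apply $\ell$ to this formula and to (3) at $\beta=\epsilon+it$, and let $\epsilon\to0$. The bounds $O(|\beta|^{-3/2})$ from (6) and (9) justify the limit. One obtains

$$
\ell[k^2M_1(k,i\,\cdot)]=h(k),\qquad 
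\ell[K_{i\,\cdot}(r,r)]=\frac2\pi\int_{\mathbb R}\frac{u(k,r)^2h(k)}{f(k)f(-k)}\,dk .
$$

By the first identity, $\ell$ annihilates every resonance term.

Suppose now that $K_{it}(r,r)$ can be approximated for every $r>0$. Then the last integral vanishes for all admissible $\theta$. Put

$$
A_r(k)=\frac{B(k)\,u(k,r)^2}{f(k)f(-k)}\in L^1(\mathbb R)\cap L^\infty(\mathbb R).
$$

The function $\int A_r(k)e^{-iks}dk$ must be constant for $s>0$, hence zero by the Riemann–Lebesgue lemma. By the Paley–Wiener theorem, $A_r$ lies in $H^2$ of the lower half-plane. Being bounded on $\mathbb R$, it is bounded in that half-plane.

Write $y=-\operatorname{Im}k$. By (1), $|ku(k,r)|\ge e^{ry}/4$ once $y$ exceeds a threshold depending on $r$. Consequently $D(k)=B(k)/(k^2f(k)f(-k))$ satisfies $|D|\le C_re^{-2ry}$ for such $y$. The case $r=1$ shows that $D$ is analytic and bounded in some half-plane $y\ge y_0$. Then $De^{2irk}$ is bounded there for every $r$, and the Phragmén–Lindelöf principle gives

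$$
|D(k)|\le e^{-2r(y-y_0)}\sup_{L_{y_0}}|D|.
$$

Letting $r\to\infty$ yields $D\equiv0$, which is false. This proves Result 3.

The criterion can often be checked without locating any resonance.

**Result 4.** *Assume (A1). Then (A2) and (2) hold in each of the following cases.*

*(a) $V(r)=O(e^{-cr^p})$ at infinity for some $c>0$ and $p>1$, and $V$ is not compactly supported.*

*(b) $V(r)=\sum_{m\ge1}v_me^{-m\mu r}$, with $\mu>0$, is an absolutely convergent series for $r\ge r_1$, and $\sum_{m\in P}1/m=\infty$. Here $P$ is the set of $m$ for which $p_m=-im\mu/2$ is a pole of $f$.*

I begin with (A2). In case (a), the identity $f(k)=1+\int_0^\infty e^{ikr}V(r)u(k,r)\,dr$ and (1) show that $f$ is entire of finite order and satisfies (A2). Here I set $P=\emptyset$.

In case (b), for $r\ge r_1$,

$$
f(k,r)=e^{ikr}\sum_{m\ge0}d_me^{-m\mu r},\qquad d_0=1,\qquad m\mu(m\mu-2ik)\,d_m=\sum_{l=1}^mv_ld_{m-l}.
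$$

The series converges locally uniformly in $k$, with at most simple poles at the $p_m$. Outside the discs $|k-p_m|<\mu/8$ we have $|m\mu-2ik|\ge\mu/4$ and $m|m\mu-2ik|\ge|k|/4$. Summing the recursion then gives, for large $|k|$,

$$
\sum_{m\ge1}|d_m|e^{-m\mu r_1}=O(1/|k|),\qquad \sum_{m\ge1}m|d_m|e^{-m\mu r_1}=O(1).
$$

Evaluating the Wronskian $f(k)=f(k,r)u'(k,r)-f'(k,r)u(k,r)$ at $r_1$ with (1) yields $f(k)=1+O(e^{2r_1|\operatorname{Im}k|}/|k|)$ outside the discs. This proves (A2), without using the condition on $P$. Put $G(z)=(1-z)e^z$. By the maximum principle in the discs, $f(k)\prod_{m\in P}G(k/p_m)$ is entire of finite order.

Suppose now, in either case, that (2) fails. Then $\sum_n|k_n|^{-2}<\infty$, and Hadamard's theorem gives

$$
f(k)=e^{Q(k)}\,\frac{\prod_nG(k/k_n)}{\prod_{m\in P}G(k/p_m)}
$$

with a polynomial $Q$. In the sector $\pi/4\le\arg k\le3\pi/4$, every argument $z$ of $G$ has $|\arg z|\ge\pi/4$, so $|\ln|G(z)||\le C\min(|z|,|z|^2)$. The logarithms of the moduli of both products are therefore $o(|k|^2)$. Since $f\to1$ in the sector, $\operatorname{Re}Q=o(|k|^2)$ there, and so $\deg Q\le1$.

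In case (b), take $k=iy$ with $y>0$. Then $\ln|G(iy/k_n)|\ge-y\,y_n/|k_n|^2$, and the sum of these lower bounds is $-O(y)$. The poles contribute

$$
\sum_{m\in P}\Big[\frac{y}{|p_m|}-\ln\Big(1+\frac y{|p_m|}\Big)\Big].
$$

Divided by $y$, this tends to $\sum_{m\in P}1/|p_m|=\infty$ by monotone convergence. That contradicts $f(iy)\to1$.

In case (a), the symmetry $k_n\mapsto-\bar k_n$ shows that $\sum_{|k_n|\le\kappa}1/k_n=i\sum_{|k_n|\le\kappa}y_n/|k_n|^2$ converges as $\kappa\to\infty$. Hence $S(k)=f(-k)/f(k)$ is the product of an exponential $e^{ak}$ and a Blaschke product for the upper half-plane. Because $|S|=1$ on $\mathbb R$, we get $|S(k)|\le e^{2r_0\operatorname{Im}k}$ there for some $r_0\ge0$. Also $1-S\in L^2(\mathbb R)$. By the Paley–Wiener theorem,

$$
F(s)=\frac1{2\pi}\int_{\mathbb R}(1-S(k))e^{iks}dk
$$

vanishes for $s>2r_0$. The kernel $\mathcal A$ in $f(k,r)=e^{ikr}+\int_r^\infty \mathcal A(r,s)e^{iks}ds$ solves Marchenko's equation [12],

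$$
\mathcal A(r,s)+F(r+s)+\int_r^\infty \mathcal A(r,s')F(s'+s)\,ds'=0,\qquad s>r .
$$

Thus $\mathcal A(r,\cdot)=0$ for $r>r_0$. So $f(k,r)=e^{ikr}$ and $V=0$ there, contrary to the hypothesis. This proves Result 4.

Case (a) is a half-line version, for this class of potentials, of the conjecture in [9].

### C. Late Time Asymptotics

Let $\psi_0\in L^2$ satisfy $\int e^{\eta r}|\psi_0|\,dr<\infty$, with $\eta>0$ as small as required in (8). By (9), $\psi(r,t)=\int K_{it}(r,r')\psi_0(r')\,dr'$. Apply (15) for $r'\le R/2$ and (9) for $r'>R/2$. With $C_n=\int_0^{R/2}u_n\psi_0\,dr'$, this gives for $r\le R/2$ and all $t\neq0$

$$
\begin{aligned}
\Big|\psi(r,t)&-\int_0^\infty T_j\,\psi_0\,dr'-\sum_{|k_n|\le\kappa}\lambda_nC_nu_n(r)M_j(k_n,it)\Big|\\
&\le\frac{C}{|t|^{j+1/2}}\Big[\frac{\Delta(\kappa)}{Y^{j+1/2}}\|\psi_0\|_{L^1}+e^{\eta r}\int_{R/2}^\infty e^{\eta r'}|\psi_0|\,dr'\Big].
\end{aligned} \tag{17}
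$$

The term containing $T_j$ is the familiar late-time series [13]. Its leading part is $\psi_\infty(r)/t^{3/2}$, with

$$
\psi_\infty(r)=\frac{u(0,r)}{2\sqrt\pi\,i^{3/2}f(0)^2}\int_0^\infty u(0,r')\psi_0(r')\,dr' .
$$

This agrees with [6], because $\partial_k[f(k,r)/f(k)]_{k=0}=iu(0,r)/f(0)^2$.

The new information lies in the error term. For $j=1$ there is no term $T_j$. Under (2), the bracket in (17) becomes arbitrarily small on any bounded range of $r$ if first $R$ and then $\kappa$ is taken large. So wherever $\psi_\infty(r)\ne0$, one finite resonance sum describes the exponential stage, the crossover and the tail, with an error that is a prescribed small fraction of $|\psi_\infty(r)|\,t^{-3/2}$. The time of the crossover was estimated in [6], and Feng has recently controlled it rigorously in the limit of high barriers [14]. The bound (17) applies to a fixed barrier and to all times.

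## III. Application to Eckart's potential

The example of [6] is the barrier

$$
V(r)=\frac{Ae^{r-\rho}}{(1+e^{r-\rho})^2},
$$

with a Gaussian initial state. I take $A>0$ and $\rho>0$. Since $V\ge0$, (A1) holds. For $r>\rho$ the potential is a convergent series in $e^{-r}$. So (A2) holds by the proof of Result 4, and $f$ has at most simple poles, located at the points $-im/2$.

Put

$$
\delta=\sqrt{A-\tfrac14},\qquad \gamma=\cosh\pi\delta>0,\qquad \xi=\frac1{1+e^\rho}<\frac12,
$$

and abbreviate $\Phi(c;z)={}_2F_1(\frac12-i\delta,\frac12+i\delta;c;z)$. The Jost function is $f(k)=\Phi(1-2ik;1-\xi)$ [6,15]. The connection formula between the arguments $z$ and $1-z$, followed by Euler's transformation [16, §15.8], gives

$$
f(k)=\tau(k)\,\Phi(1+2ik;\xi)-\frac{i\gamma\,e^{2ik\rho}}{\sinh2\pi k}\,\Phi(1-2ik;\xi),
$$

where

$$
\tau(k)=\frac{\Gamma(1-2ik)\,\Gamma(-2ik)}{\Gamma(\frac12-2ik+i\delta)\,\Gamma(\frac12-2ik-i\delta)} .
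$$

The reflection formula yields $\tau(k)\tau(-k)=1+\gamma^2/\sinh^22\pi k$. Stirling's formula yields $\tau(-k)=1+O(1/|k|)$ for $\operatorname{Im}k\le0$. Since $\xi<1/2$, we have $\Phi(c;\xi)=1+O(1/|c|)$ as $|c|\to\infty$ at distance at least $1/4$ from the non-positive integers [16, Eq. 15.12.2]. Hence, in the lower half-plane outside the discs $|k+im/2|<1/8$,

$$
f(k)=\Big(1+\frac{\gamma^2}{\sinh^22\pi k}\Big)\big(1+O(|k|^{-1})\big)-\frac{i\gamma\,e^{2ik\rho}}{\sinh2\pi k}\big(1+O(|k|^{-1})\big). \tag{18}
$$

Write $k=x-iy$. Outside the discs, the first term is bounded and the modulus of the second is comparable to $e^{2(\rho y-\pi|x|)}$. For large $|k|$ and a large constant $C_0$ there are three regions.

- If $\rho y-\pi|x|>C_0$, the second term dominates, so there are no zeros outside the discs. Around each disc $f$ has winding number $-1$. Since the disc contains at most one simple pole, it contains no zero.
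- If $\rho y-\pi|x|<-C_0$, then $|x|$ is large. The first term is close to $1$ and the second is small, so there are no zeros.
- In the remaining two strips, $|x|$ is comparable to $|k|$. For $x>0$, (18) becomes
$$
f(k)=1-2i\gamma\,e^{-2(\pi-i\rho)k}+O(1/|k|).
$$
By Rouché's theorem there is exactly one zero within $O(1/|k|)$ of each large zero of the explicit part, and there are no others. The strip with $x<0$ follows by symmetry.

Solving for the zeros of the explicit part proves the formula conjectured in [6].

**Result 5.** *With finitely many exceptions, the resonances of Eckart's barrier are simple and are given by $k_n$ and $-\bar k_n$, where*

$$
k_n=\frac{n-\frac14+\frac{i}{2\pi}\ln\big(e^{\pi\delta}+e^{-\pi\delta}\big)}{i+\rho/\pi}+O\Big(\frac1n\Big),\qquad n\to+\infty. \tag{19}
$$

This also shows that weights are needed. By Cauchy's estimates, $|\partial_kf(k_n)|\to2\sqrt{\pi^2+\rho^2}$. For fixed $r,r'>0$, (1) and (4) then make $|u_n(r)u_n(r')|$ comparable to $e^{y_n(r+r')}$. On the arm $-\bar k_n$, the asymptotic series of $\operatorname{erfc}$ shows that $|M_j(k,it)|$ is comparable to $|k|^{-2j-1}$ for fixed $t>0$. The terms of the unweighted series thus grow exponentially, for every $j\ge0$.

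The weighted sums converge. By (19), $y_n/|k_n|^2=\operatorname{Im}(1/k_n)=1/n+O(n^{-2})$ on each arm, so (2) holds. The number $N$ of resonances with $|k_n|\le\kappa$ is comparable to $\kappa$, whereas the number of artificial poles in [6] grows like $\kappa^2$.

For $|k|\le\kappa$, the sum in (14) equals $2\ln(\kappa/|k|)+O(1)$. Fix $Y$ and $Y'\ge Y+j$. Then $|b(k)|\le C\min\{1,(|k|/\kappa)^j\}$ on $L_{Y'}$, and integration gives

$$
\Delta(\kappa)\le C\,e^{RY'}\kappa^{1/2-j},
$$

with $C$ independent of $R$ and $\kappa$. Choose $R=(\ln\kappa)/(2Y')$, so that $\Delta\le C\kappa^{1-j}$. If $\psi_0$ has finite exponential moments of all orders, the second term in the bracket of (17) decays faster than every power of $\kappa$, uniformly for $r\le R/2$.

**Result 6.** *For Eckart's barrier let $j\ge2$, and let $\psi_0\in L^2$ satisfy $\int e^{ar}|\psi_0|\,dr<\infty$ for all $a>0$. With the above choice of $Y'$ and $R$, the approximation in (17) with $N$ resonances has an error of at most*

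$$
C\,N^{1-j}\,|t|^{-j-1/2}
$$

*for all large $N$, all $t\ne0$ and all $r\le R/2$. The constant does not depend on $N$, $t$ or $r$.*

This covers the Gaussian state of [6]. It also covers the states decaying like $e^{-cr^p}$ with $1<p<2$, which are excluded there. Result 2 covers all remaining square integrable states.

## IV. Conclusion

For barriers satisfying (A1) and (A2), I have shown that the physical resonances alone represent the propagator, with an error that is uniformly small against $|t|^{-3/2}$, exactly when the Breit–Wigner series (2) diverges. The representation needs no artificial poles and yields the evolution of every square integrable initial state. For Eckart's barrier I have located the large resonances, shown that the plain series diverges, and obtained convergence of the weighted sums at any prescribed algebraic rate.

The convergence is local in $r$, on intervals that exhaust the half-line. The weights of the broad resonances may be large, so evaluating the sums can involve strong cancellations. I make no claim about their numerical conditioning.
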